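\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\Dk}{\dot\Delta_k}

\begin{document}

\title[The Fujita--Kato theorem for inhomogeneous MHD]{A short proof of the Fujita--Kato theorem for the incompressible inhomogeneous magnetohydrodynamic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Ni and Shou showed that the incompressible inhomogeneous magnetohydrodynamic equations in $\R^3$ have a unique global solution when the initial density is bounded above and away from zero, and the initial velocity and magnetic field belong to $\dot H^{1/2}$ and are small in $\dot B^{1/2}_{2,\infty}$. We give a short, self-contained proof of this theorem with all its estimates. The bounds come from rescaling three energy estimates on a fixed time interval. The proof needs no frequency-localized linear systems, no product laws in Besov or Lorentz spaces, and no local well-posedness theory. The $\dot H^{1/2}$ assumption is not needed for existence or uniqueness.
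\end{abstract}

\maketitle

\section{Introduction}

A viscous, resistive, incompressible conducting fluid with variable density obeys the inhomogeneous magnetohydrodynamic (MHD) equations
\begin{equation}\label{MHD}
\left\{
\begin{aligned}
&\partial_t\rho+u\cdot\nabla\rho=0,\\
&\rho(\partial_tu+u\cdot\nabla u)-\mu\Delta u+\nabla P=B\cdot\nabla B,\\
&\partial_tB+u\cdot\nabla B-\nu\Delta B=B\cdot\nabla u,\\
&\dive u=\dive B=0
\end{aligned}\right.
\end{equation}
in $\R_+\times\R^3$. The unknowns are the density $\rho$, the velocity $u$, the magnetic field $B$ and the pressure $P$, and $\mu,\nu>0$ are constants. We write $U=(u,B)$ and $D_t=\partial_t+u\cdot\nabla$, and prescribe
\begin{equation}\label{data}
(\rho,U)|_{t=0}=(\rho_0,U_0),\qquad U_0=(u_0,B_0).
\end{equation}

For $\rho=1$ and $B=0$, Fujita and Kato \cite{FK} obtained global solutions for small data in the scale-invariant space $\dot H^{1/2}$. For $B=0$ and a density that is only bounded above and below, Paicu, Zhang and Zhang \cite{PZZ} treated subcritical velocities. Zhang \cite{Z} reached the critical space $\dot B^{1/2}_{2,1}$, and Danchin and Wang \cite{DW} proved that his solutions are unique. Hao, Shao, Wei and Zhang \cite{HSWZ} then covered small data in $\dot H^{1/2}$. Abidi, Gui and Zhang \cite{AGZ} required smallness only in $\dot B^{1/2}_{2,\infty}$, and Hao, Shao, Wei, Zhang and Zhang \cite{HSWZZ} removed the $\dot H^{1/2}$ assumption. The papers \cite{HSWZ,HSWZZ} also allow vacuum.

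For the full system \eqref{MHD}, the critical theory began with Abidi and Hmidi \cite{AH}, whose densities are continuous and nearly constant. Global Fujita--Kato solutions with a rough density of large variation were constructed by Li, Ni and Shou in \cite[Theorem 1.3]{LNS}, the result that gives their paper its title. Our purpose is to give a simpler proof of that theorem. We obtain it in the following slightly stronger form. The notion of solution is given in Definition \ref{def}, and time norms are over $\R_+$ unless an interval is shown.

\begin{thm}\label{main}
Suppose that $\rho_*:=\inf\rho_0>0$, $\rho^*:=\sup\rho_0<\infty$, $U_0\in\dot B^{1/2}_{2,\infty}$ and $\dive u_0=\dive B_0=0$. There is $\varepsilon_0>0$, depending only on $\rho_*$, $\rho^*$ and $\nu/\mu$, such that if
\begin{equation}\label{small}
\|U_0\|_{\dot B^{1/2}_{2,\infty}}\le\varepsilon_0\mu,
\end{equation}
then \eqref{MHD}--\eqref{data} has exactly one global solution $(\rho,U,\nabla P)$. It has the following properties, with $C=C(\rho_*,\rho^*,\mu,\nu)$.
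\begin{itemize}
\item The density satisfies $\rho_*\le\rho\le\rho^*$.
\item If $U_0\in\dot H^{1/2}$, then $U\in C([0,\infty);\dot H^{1/2})$ and
\begin{align}
&\|U\|_{L^2(L^\infty)}+\|\nabla U\|_{L^4(L^2)}+\|t^{1/2}\nabla U\|_{L^2(L^\infty)}+\|t^{1/4}(\nabla^2U,\nabla P,\partial_tU)\|_{L^2(L^2)}\nonumber\\
&\quad+\|t^{3/4}(\nabla^2U,\nabla P)\|_{L^2(L^6)}+\|t^{3/4}(\nabla\partial_tU,\nabla D_tU)\|_{L^2(L^2)}\le C\|U_0\|_{\dot H^{1/2}}.\label{E1}
\end{align}
\item If $U_0\in\dot B^{1/2}_{2,r}$ with $1\le r\le\infty$, then
\begin{align}
&\|U\|_{\wt L^\infty(\dot B^{1/2}_{2,r})}+\|U\|_{\wt L^2(\dot B^{3/2}_{2,r})}+\|t^{1/2}U\|_{\wt L^\infty(\dot B^{3/2}_{2,r})}\nonumber\\
&\quad+\|t^{1/2}\partial_tU\|_{\wt L^2(\dot B^{1/2}_{2,r})}\le C\|U_0\|_{\dot B^{1/2}_{2,r}}.\label{E2}
\end{align}
For $r<\infty$ we have $U\in C([0,\infty);\dot B^{1/2}_{2,r})$. For $r=1$ we also have $\|\nabla U\|_{L^1(L^\infty)}\le C\|U_0\|_{\dot B^{1/2}_{2,1}}$.
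\item The solution decays according to
\begin{align}
&\|t^{1/4}\nabla U\|_{L^\infty(L^2)}+\|t^{1/2}\nabla U\|_{L^\infty(\dot H^{1/2})}\nonumber\\
&\quad+\|t^{3/4}(\partial_tU,\nabla^2U,D_tU)\|_{L^\infty(L^2)}\le C\|U_0\|_{\dot B^{1/2}_{2,\infty}}.\label{E3}
\end{align}
\end{itemize}
\end{thm}

\begin{rem}
We compare this statement with \cite{LNS}.
\begin{itemize}
\item Since $\dot H^{1/2}=\dot B^{1/2}_{2,2}\hookrightarrow\dot B^{1/2}_{2,r}$ for $r\ge2$, the case $U_0\in\dot H^{1/2}$ gives all of \cite[Theorem 1.3]{LNS}. The factor $\exp(C\|U_0\|_{\dot H^{1/2}}^2)$ in \cite[Propositions 5.2 and 5.3]{LNS} does not arise here.
\item The case $r=1$ gives the existence, uniqueness and Lipschitz bound in \cite[Theorem 1.2]{LNS} under a weaker smallness condition. We do not treat the top-order bounds on $t\partial_tU$ and $tD_tU$ in that theorem, nor the separate results \cite[Theorems 1.1 and 1.4]{LNS} on $L^p$ data and on uniqueness with vacuum.
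\end{itemize}
\end{rem}

Let us explain where the proof becomes simpler. Following \cite{Z}, the $L^2$-based arguments of \cite{HSWZ,AGZ,HSWZZ,LNS} solve one linearized system for each dyadic block of the data. They prove time-weighted estimates for these systems, recombine them, and close a bootstrap in a critical norm. In \cite{AGZ,LNS} this also requires endpoint product laws.

We estimate the nonlinear solution directly, and only for $0\le t\le4$. Let $\alpha$ be the size of $U_0$ in $L^2+\dot H^1$. After subtracting from $U$ the low frequencies of $U_0$, which do not depend on time, one energy estimate gives $\int_0^4\|\nabla U\|_{L^2}^2\dd t\lesssim\alpha^2$. So $\nabla U$ is small at some early time, and the usual $H^1$ and $H^2$ estimates control $U$ on $[1,4]$. Condition \eqref{small} makes $\alpha$ small for every dyadic rescaling of $U_0$, and the rescaled copies of $[1,4]$ cover $(0,\infty)$. It remains to add up the bounds. The energy estimates survive a Fourier truncation, so they also construct the solution.

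The ingredients have classical sources. Splitting critical data in order to use the energy is due to Calder\'on \cite{C}; the resulting $t^{1/2}$ energy bound for the Navier--Stokes equations appears in \cite{BSS}. Starting the $H^1$ estimate at a time of small dissipation is Leray's argument for eventual regularity \cite{L}. The quantity $\alpha$ is a $K$-functional, used in the spirit of nonlinear interpolation \cite{T}. The higher-order energy identities are standard (see \cite{PZZ}), and the truncation is a version of the semi-Galerkin method (see \cite{S}). Estimates on dyadic time intervals also occur in \cite{HSWZZ}. The uniqueness argument is that of \cite{HSWZ,HSWZZ}, with the magnetic cancellation used in \cite{LNS}; we give it in full.

Section \ref{s2} fixes the notation. Section \ref{s3} proves existence and the estimates, and Section \ref{s4} proves uniqueness. The Appendix lists the textbook inequalities that we use and solves the truncated system.

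\section{Preliminaries}\label{s2}

Replacing $(\rho,U,P)$ by $(\rho,\mu^{-1}U,\mu^{-2}P)(t/\mu,x)$ turns $(\mu,\nu)$ into $(1,\nu/\mu)$. We therefore assume $\mu=1$. The positive constants $c$, $C$ and those implied by $\lesssim$ then depend only on $\rho_*,\rho^*,\nu$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, and $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2$. The Leray projector $\mathbb P$ acts on each member of a pair of vector fields.

With the homogeneous Littlewood--Paley decomposition $f=\sum_{k\in\Z}\Dk f$ (see \cite{BCD}), we set
\[
\|f\|_{\dot B^s_{2,r}}=\big\|(2^{ks}\|\Dk f\|)_k\big\|_{\ell^r},\qquad
\|f\|_{\wt L^q(\dot B^s_{2,r})}=\big\|(2^{ks}\|\Dk f\|_{L^q(L^2)})_k\big\|_{\ell^r}.
\]
If $U_0\in\dot B^{1/2}_{2,\infty}$, then $\mathbf 1_{|D|>1}U_0\in L^2$ and $\mathbf 1_{|D|\le1}U_0\in\dot H^1\subset L^6$.

For $V=(v,b)$, put
\[
M_\rho V=(\rho v,b),\qquad AV=(v,\nu b),\qquad
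N_{\rho,U}V=(\rho u\cdot\nabla v-B\cdot\nabla b,\ u\cdot\nabla b-B\cdot\nabla v).
\]
Thus $|N_{\rho,U}V|\lesssim|U||\nabla V|$, and the equations for $u$ and $B$ become
\begin{equation}\label{vec}
M_\rho U_t+N_{\rho,U}U-A\Delta U+(\nabla P,0)=0.
\end{equation}

\begin{defn}\label{def}
We call $(\rho,U,\nabla P)$ a global solution of \eqref{MHD}--\eqref{data} if the following hold for all $0<\tau<T<\infty$.
\begin{itemize}
\item $\rho:[0,\infty)\to L^\infty$ is weakly-$*$ continuous, $\rho(0)=\rho_0$, $\rho_*\le\rho\le\rho^*$, and $\rho_t+\dive(\rho u)=0$ in distributions.
\item $U-U_0\in C([0,T];L^2)$, $U(0)=U_0$ and $\nabla U\in L^2(0,T;L^2)$.
\item $U_t,\nabla^2U,\nabla P\in L^2(\tau,T;L^2)$, $\dive u=\dive B=0$, and \eqref{vec} holds a.e.
\end{itemize}
\end{defn}

This class contains every solution with the properties listed in \cite[Theorem 1.3]{LNS}, because $t^{1/4}U_t\in L^2(L^2)$ implies $U_t\in L^1(0,T;L^2)$. For any solution, $U(t)-\mathbf 1_{|D|\le1}U_0\in H^2$ for a.e.\ $t$. Hence $U(t)\in L^6$, and $U\in L^2(\tau,T;L^\infty)$ by \eqref{prod}.

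We shall construct solutions from a truncated system. For real $n>0$, let $H_n$ be the space of pairs of divergence-free $L^2$ fields with Fourier support in $\{|\xi|\le n\}$. Let $\Pi_n=\mathbf 1_{|D|\le n}\mathbb P$ be the orthogonal projector onto $H_n$, and consider
\begin{equation}\label{app}
\rho_t+u\cdot\nabla\rho=0,\qquad\Pi_n(M_\rho U_t+N_{\rho,U}U)=A\Delta U,\qquad U(t)\in H_n.
\end{equation}
For smooth initial densities with values in $[\rho_*,\rho^*]$, Picard iteration gives global classical solutions of \eqref{app} (Lemma \ref{picard}). We call them \emph{approximate solutions}.

Let $(\rho,U)$ be a solution or an approximate solution. For every $V=(v,b)$ in $H^1(\tau,T;L^2)\cap L^2(\tau,T;H^1)$ we have
\begin{equation}\label{id}
\la M_\rho V_t+N_{\rho,U}V,V\ra=\frac12\ddt\la M_\rho V,V\ra.
\end{equation}
Indeed, if $V$ is smooth and compactly supported in $x$, test the mass equation with $|v|^2$ and use $\int u\cdot\nabla|b|^2\dd x=\int B\cdot\nabla(v\cdot b)\dd x=0$. The general case follows by density, since $U\in L^2(\tau,T;L^\infty)$.

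Finally, for $j\in\Z$ define
\begin{equation}\label{scale}
(\rho^{(j)},U^{(j)},P^{(j)})(t,x)=(\rho,2^{-j}U,4^{-j}P)(4^{-j}t,2^{-j}x),\qquad I_j=[4^{-j},4^{1-j}].
\end{equation}
This rescaling maps solutions to solutions. It also preserves \eqref{app}, with $2^{-j}n$ in place of $n$. The interval $I_j$ for $U$ corresponds to $[1,4]$ for $U^{(j)}$. We measure the data by
\[
\alpha(U_0):=\|\min(1,|D|)U_0\|,\qquad
\alpha_j:=\alpha(U_0^{(j)})=2^{j/2}\|\min(1,2^{-j}|D|)U_0\|.
\]
Since $\alpha_j\lesssim\sum_k2^{-|j-k|/2}\,2^{k/2}\|\Dk U_0\|$, Young's inequality for sequences gives
\begin{equation}\label{seq}
\|(\alpha_j)_j\|_{\ell^r}\lesssim\|U_0\|_{\dot B^{1/2}_{2,r}},\qquad1\le r\le\infty.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{s3}

The a priori estimates consist of two propositions on the time interval $[0,4]$.

\begin{prop}\label{P1}
Let $(\rho,U)$ be a solution or an approximate solution with $\alpha:=\alpha(U(0))\le1$. Then
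\begin{equation}\label{unit1}
\sup_{0\le t\le4}\|U(t)-U(0)\|^2+\int_0^4\|\nabla U\|^2\dd t\lesssim\alpha^2.
\end{equation}
\end{prop}

\begin{proof}
Let $a=\mathbf 1_{|D|\le1}U(0)$ and $W=U-a$. Then $\|W(0)\|\le\alpha$ and $\|\nabla a\|_3\lesssim\|\nabla a\|_{H^1}\lesssim\alpha$. The pair $W$ is divergence free, and it belongs to $H_n$ in the approximate case. Test \eqref{vec} or \eqref{app} with $W$. By \eqref{id},
\begin{align*}
\frac12\ddt\la M_\rho W,W\ra+\la A\nabla U,\nabla U\ra
&=\la A\nabla U,\nabla a\ra-\la N_{\rho,U}a,W\ra\\
&\lesssim\|\nabla U\|\|\nabla a\|+\|U\|_6\|\nabla a\|_3\|W\|
\lesssim\alpha\|\nabla U\|(1+\|W\|).
\end{align*}
Hence $\ddt\la M_\rho W,W\ra+c\|\nabla U\|^2\le C\alpha^2(1+\la M_\rho W,W\ra)$. Gronwall's inequality gives \eqref{unit1}, because $U-U(0)=W-W(0)$.
\end{proof}

\begin{prop}\label{P2}
There is $\bar\alpha\in(0,1]$, depending only on $\rho_*,\rho^*,\nu$, such that every approximate solution with $\alpha:=\alpha(U(0))\le\bar\alpha$ satisfies
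\begin{equation}\label{unit2}
\sup_{1\le t\le4}\|(\nabla U,\nabla^2U,U_t)(t)\|^2+\int_1^4\|\nabla U_t\|^2\dd t\lesssim\alpha^2.
\end{equation}
\end{prop}

\begin{proof}
Set
\[
y=\la A\nabla U,\nabla U\ra,\qquad z=\la M_\rho U_t,U_t\ra,\qquad h=\|\nabla U\|_{H^1}.
\]
By \eqref{prod}, $\|N_{\rho,U}U\|^2\lesssim h^2y$. Taking the $L^2$ norm in the second equation of \eqref{app}, and testing that equation with $U_t$, we get respectively
\[
h^2\le C(y+z+h^2y),\qquad y'+z\le Ch^2y.
\]
So there is a constant $\eta\in(0,1]$ such that, whenever $y\le\eta$,
\begin{equation}\label{yz}
h^2\lesssim y+z,\qquad y'+\tfrac12z\le y.
\end{equation}
By \eqref{unit1}, $y(t_1)\lesssim\alpha^2$ for some $t_1\in(0,\frac12)$. Choose $\bar\alpha$ so small that this forces $e^4y(t_1)<\eta$. Then \eqref{yz} prevents $y$ from reaching $\eta$ on $[t_1,4]$, and gives
\begin{equation}\label{H1}
\sup_{1/2\le t\le4}y+\int_{1/2}^4z\dd t\lesssim\alpha^2.
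\end{equation}

Next, differentiate \eqref{app} in time:
\[
\Pi_n\big(M_\rho U_{tt}+N_{\rho,U}U_t+N_{\rho,U_t}U+(\rho_tD_tu,0)\big)=A\Delta U_t.
\]
Test with $U_t$, and use \eqref{id} and $\rho_t=-\dive(\rho u)$. This yields
\begin{align*}
\tfrac12z'+\la A\nabla U_t,\nabla U_t\ra
&=-\la N_{\rho,U_t}U,U_t\ra-\int\rho u\cdot\nabla(D_tu\cdot u_t)\dd x\\
&\lesssim\|U_t\|_6\|\nabla U\|_3\|U_t\|+\|u\|_\infty\big(\|\nabla D_tu\|\|u_t\|+\|D_tu\|\|\nabla u_t\|\big).
\end{align*}
On $[\frac12,4]$ we have $y\le\eta\le1$, so \eqref{prod} and \eqref{yz} give
\[
\|u\|_\infty+\|\nabla U\|_3+\|U_t\|+\|D_tu\|\lesssim(y+z)^{1/2},\qquad
\|\nabla D_tu\|\lesssim\|\nabla U_t\|+y+z.
\]
The right-hand side above is therefore at most $C(y+z)\|\nabla U_t\|+C(y+z)^2$. Since $y\lesssim\alpha^2$, we obtain
\[
(\alpha^2+z)'+c\|\nabla U_t\|^2\le C(\alpha^2+z)^2.
\]
By \eqref{H1}, $z(t_2)\lesssim\alpha^2$ for some $t_2\in(\frac12,1)$, and $\int_{t_2}^4(\alpha^2+z)\dd t\lesssim1$. Gronwall's inequality on $[t_2,4]$ bounds $z$ and $\int_{t_2}^4\|\nabla U_t\|^2\dd t$ by $C\alpha^2$. Together with $h^2\lesssim y+z$, this proves \eqref{unit2}.
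\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{small} and \eqref{seq}, $\alpha_j\le C\varepsilon_0\le\bar\alpha$ for all $j$ if $\varepsilon_0$ is small.

\smallskip
(1) \emph{Existence.}
For $n\in\mathbb N$, let $(\rho^n,U^n)$ solve \eqref{app} with the following data: $\rho^n_0$ is the mollification of $\rho_0$ at scale $1/n$, and $U_0^n=\mathbf 1_{1/n\le|D|\le n}U_0$. This cutoff does not increase any $\alpha_j$, and $U_0^n\to U_0$ in $L^2+L^6$. Apply Propositions \ref{P1} and \ref{P2} to each rescaling \eqref{scale}. Omitting the index $n$, we find for all $j\in\Z$ that
\begin{gather}
\sup_{t\le4^{1-j}}\|U(t)-U_0\|+\|\nabla U\|_{L^2(0,4^{1-j};L^2)}\lesssim2^{-j/2}\alpha_j,\label{W1}\\
2^j\|\nabla U\|_{L^\infty(I_j;L^2)}+\|(\nabla^2U,U_t)\|_{L^\infty(I_j;L^2)}+\|\nabla U_t\|_{L^2(I_j;L^2)}\lesssim2^{3j/2}\alpha_j.\label{W2}
\end{gather}

Thus, for each ball $K$ and $0<\tau<T$, the sequence $U^n$ is bounded in $H^1((\tau,T)\times K)$ and in $L^\infty(0,T;L^2(K))$. By Rellich's theorem, along a subsequence, $U^n\to U$ in $L^2_{\rm loc}([0,\infty)\times\R^3)$ and $\rho^n\rightharpoonup\rho$ weakly-$*$ in $L^\infty$. The limit satisfies $\rho_*\le\rho\le\rho^*$, $\dive u=\dive B=0$ and \eqref{W1}--\eqref{W2}. In particular, $U-U_0$ is locally Lipschitz from $(0,\infty)$ to $L^2$ and tends to zero as $t\to0$. The weak form of the mass equation passes to the limit together with its initial value, so $\rho$ has a weakly-$*$ continuous representative with $\rho(0)=\rho_0$.

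For the approximations and for the limit alike, the mass equation gives
\[
F:=M_\rho U_t+N_{\rho,U}U=\partial_t(M_\rho U)+\sum_{i=1}^3\partial_i\big(u_iM_\rho U-B_i\,(B,u)\big).
\]
(For the limit, test the mass equation with $u\cdot\phi$, where $\phi\in C_c^\infty((0,\infty)\times\R^3)$. This is a compactly supported $H^1$ function of $(t,x)$.) The last expression shows that $F^n\to F$ in distributions. By \eqref{W2} and \eqref{prod}, $F^n$ is bounded in $L^2(\tau,T;L^2)$, so it converges weakly there. The projectors $\Pi_n$ are self-adjoint and converge strongly to $\mathbb P$. We conclude that
\begin{equation}\label{stokes}
A\Delta U=\mathbb PF,\qquad(\nabla P,0):=\mathbb PF-F.
\end{equation}
The definition of $\nabla P$ is legitimate because the second component of $F$, namely $B_t-\operatorname{curl}(u\times B)$, is divergence free. Hence $(\rho,U,\nabla P)$ is a global solution.

\smallskip
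(2) \emph{The estimates \eqref{E1} and \eqref{E3}.}
Fix $j$ and consider the rescaled solution \eqref{scale} on $[1,4]$, dropping the superscript. It satisfies \eqref{unit2} with $\alpha=\alpha_j\le1$. By \eqref{prod}, $\|U\|_\infty+\|U\otimes\nabla U\|_{H^1}\lesssim\alpha_j$ on this interval. Therefore
\[
\|D_tU\|_{L^\infty(1,4;L^2)}+\|\nabla D_tU\|_{L^2(1,4;L^2)}+\|F\|_{L^2(1,4;L^2\cap L^6)}\lesssim\alpha_j.
\]
By \eqref{stokes}, the boundedness of the Riesz transforms and $W^{1,6}\hookrightarrow L^\infty$,
\[
\|(\nabla^2U,\nabla P)\|_{L^2(1,4;L^2\cap L^6)}+\|\nabla U\|_{L^2(1,4;L^\infty)}\lesssim\alpha_j.
\]
Also $\|\nabla U\|_{\dot H^{1/2}}\lesssim\|\nabla U\|_{H^1}$, and the powers of $t$ are comparable to $1$. So every norm on the left of \eqref{E1} and \eqref{E3}, as well as $\|\nabla U\|_{L^1(L^\infty)}$, is at most $C\alpha_j$ when taken over $[1,4]$. All these norms are invariant under \eqref{scale}. For the original solution, this says that
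\begin{equation}\label{window}
\text{each of these norms, taken over $I_j$, is at most $C\alpha_j$.}
\end{equation}
If such a norm has time exponent $q$, its value over $\R_+$ is thus at most $C\|(\alpha_j)\|_{\ell^q}$. Now \eqref{seq} gives \eqref{E1} (where $q=2$ or $4$), \eqref{E3} (where $q=\infty$) and the Lipschitz bound (where $q=1$).

\smallskip
(3) \emph{The estimate \eqref{E2} and time continuity.}
For $t\in I_j$ we have
\[
2^{k/2}\|\Dk U(t)\|\lesssim2^{k/2}\|\Dk U_0\|+2^{-|k-j|/2}\alpha_j.
\]
This follows from \eqref{W1} if $k\le j$, and from Bernstein's inequality and the bound for $\nabla U$ in \eqref{W2} if $k>j$. On $I_j$, both $t^{1/2}$ and $|I_j|^{1/2}$ are comparable to $2^{-j}$. So \eqref{W2} and Bernstein's inequality also give
\begin{align*}
2^{3k/2}\big(\|\Dk U\|_{L^2(I_j;L^2)}+\|t^{1/2}\Dk U\|_{L^\infty(I_j;L^2)}\big)&\lesssim2^{3k/2-j}\min(2^{j/2-k},2^{3j/2-2k})\,\alpha_j,\\
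2^{k/2}\|t^{1/2}\Dk U_t\|_{L^2(I_j;L^2)}&\lesssim2^{k/2-j}\min(2^{j/2},2^{3j/2-k})\,\alpha_j.
\end{align*}
Both right-hand sides equal $2^{-|k-j|/2}\alpha_j$. Hence the $k$-th term in each of the four norms in \eqref{E2} is bounded by a constant times
\[
2^{k/2}\|\Dk U_0\|+\sum_{j\in\Z}2^{-|k-j|/2}\alpha_j.
\]
Taking the $\ell^r$ norm and using \eqref{seq} proves \eqref{E2}.

Each $\Dk U$ belongs to $C([0,\infty);L^2)$. If $r<\infty$, the first bound in \eqref{E2} shows that $\sum_k\Dk U$ converges in $\dot B^{1/2}_{2,r}$ uniformly in time. So $U\in C([0,\infty);\dot B^{1/2}_{2,r})$; the case $r=2$ is continuity in $\dot H^{1/2}$.

Uniqueness is Proposition \ref{unique} below.
\end{proof}

\section{Uniqueness of solutions}\label{s4}

We estimate the difference of two densities by duality, as in \cite{HSWZ}. As in \cite{HSWZZ}, we then combine smallness with a bound of order $t^{1/2}$ on the energy of the difference. Here that bound follows from Proposition \ref{P1}.

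\begin{prop}\label{unique}
If $\varepsilon_0$ is small enough, every solution $(\wt\rho,\wt U,\nabla\wt P)$ of \eqref{MHD}--\eqref{data} equals the solution $(\rho,U,\nabla P)$ constructed in Section \ref{s3}.
\end{prop}

\begin{proof}
Put $\sigma=\wt\rho-\rho$ and $V=(v,b)=\wt U-U$, and keep $D_t=\partial_t+u\cdot\nabla$. Then
\begin{gather}
\sigma_t+\dive(\sigma u+\wt\rho v)=0,\label{d1}\\
M_{\wt\rho}V_t+N_{\wt\rho,\wt U}V-A\Delta V+(\nabla\wt P-\nabla P,0)=-N_{\wt\rho,V}U-(\sigma D_tu,0).\label{d2}
\end{gather}
Proposition \ref{P1} applies to every rescaling of $\wt U$, so both solutions satisfy \eqref{W1}. Choosing $j$ with $t\in I_j$, we get
\begin{equation}\label{Lam}
\int_0^t\|(\nabla U,\nabla\wt U)\|^2\dd s\lesssim t^{1/2},\qquad
\Lambda:=\sup_{t>0}t^{-1/2}\Big(\|V(t)\|^2+\int_0^t\|\nabla V\|^2\dd s\Big)<\infty.
\end{equation}
We show that $\Lambda=0$.

\smallskip
(1) \emph{Estimate of $\sigma$.}
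Fix $t>0$ and $\psi\in C_c^\infty(\R^3)$. On each interval $[\tau,t]$ with $\tau>0$, the field $u$ is bounded and divergence free, and $\nabla u\in L^1(\tau,t;L^\infty)$. Its flow is therefore bi-Lipschitz and preserves measure. Transporting $\psi$ backwards along this flow gives a solution of
\[
\partial_s\Psi+u\cdot\nabla\Psi=0\quad(0<s\le t),\qquad\Psi(t)=\psi,
\]
which is Lipschitz and compactly supported on each $[\tau,t]\times\R^3$. By \eqref{window}, $\int_{I_j}\|\nabla u\|_\infty\dd s\le\log2$ for all $j$ if $\varepsilon_0$ is small. The interval $[s,t]$ is covered by at most $2+\log_4(t/s)$ of the $I_j$. Hence, for $1\le p\le\infty$,
\begin{equation}\label{Psi}
\|\nabla\Psi(s)\|_p\le\exp\Big(\int_s^t\|\nabla u\|_\infty\dd s'\Big)\|\nabla\psi\|_p\le4(t/s)^{1/2}\|\nabla\psi\|_p.
\end{equation}

Test \eqref{d1} with the fixed function $\Psi(\tau)$ on $[0,\tau]$, and with $\Psi$ on $[\tau,t]$:
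\[
\int\sigma(t)\psi\dd x=\int_0^\tau\!\!\int(\wt\rho\,\wt u-\rho u)(s)\cdot\nabla\Psi(\tau)\dd x\dd s+\int_\tau^t\!\!\int\wt\rho v\cdot\nabla\Psi\dd x\dd s.
\]
By \eqref{Lam}, $\|(u,\wt u)\|_{L^1(0,\tau;L^6)}\lesssim\tau^{3/4}$. By \eqref{Psi} with $p=6/5$, the first term is thus $O(\tau^{1/4})$ as $\tau\to0$. For the second term, note that
\[
\int_0^t\|v\|_3^4\dd s\lesssim\int_0^t\|v\|^2\|\nabla v\|^2\dd s\le\Lambda^2t.
\]
Letting $\tau\to0$ and using \eqref{Psi} with $p=3/2$, we obtain
\begin{equation}\label{sig}
\Big|\int\sigma(t)\psi\dd x\Big|\lesssim\|v\|_{L^4(0,t;L^3)}\|\nabla\Psi\|_{L^{4/3}(0,t;L^{3/2})}\lesssim\Lambda^{1/2}\,t\,\|\nabla\psi\|_{3/2}.
\end{equation}
By density, \eqref{sig} extends to $\psi=f\cdot g$ with $f,g\in H^1$, and then $\|\nabla\psi\|_{3/2}\lesssim\|\nabla f\|\|\nabla g\|$.

\smallskip
(2) \emph{Estimate of $V$.}
Test \eqref{d2} with $V$. Use \eqref{id} for $(\wt\rho,\wt U)$, and \eqref{sig} with $\psi=D_tu\cdot v$. For a.e.\ $t>0$,
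\[
\frac12\ddt\la M_{\wt\rho}V,V\ra+\la A\nabla V,\nabla V\ra\lesssim\|\nabla U\|\|V\|_4^2+\Lambda^{1/2}\,t\,\|\nabla D_tu\|\|\nabla V\|.
\]
Since $\|V\|_4^2\lesssim\|V\|^{1/2}\|\nabla V\|^{3/2}$ and $\|V\|^2\le\Lambda t^{1/2}$, Young's inequality gives
\[
\ddt\la M_{\wt\rho}V,V\ra+c\|\nabla V\|^2\lesssim\Lambda t^{1/2}\gamma(t),\qquad
\gamma:=\|\nabla U\|^4+t^{3/2}\|\nabla D_tu\|^2.
\]
By \eqref{window}, $\int_{I_j}\gamma\dd s\lesssim\alpha_j^2\lesssim\varepsilon_0^2$. Integrating from $0$, where $V$ vanishes, we get
\[
\|V(t)\|^2+\int_0^t\|\nabla V\|^2\dd s\lesssim\varepsilon_0^2\Lambda\sum_{j:\,4^{-j}<t}2^{-j}\lesssim\varepsilon_0^2\Lambda t^{1/2}.
\]
Thus $\Lambda\le C\varepsilon_0^2\Lambda$, and $\Lambda=0$ if $\varepsilon_0$ is small. So $V=0$. Then \eqref{sig} gives $\sigma=0$, and \eqref{d2} gives $\nabla\wt P=\nabla P$.
\end{proof}

\appendix
\section{Technical lemmas}

We use the following standard facts in $\R^3$. The Riesz transforms are bounded on $L^p$ for $1<p<\infty$. Bernstein's inequality states that $\|\Dk f\|\lesssim2^{-km}\|\nabla^mf\|$ for $m=0,1,2$. For $f\in L^6$, the Sobolev inequalities state that
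\[
\|f\|_6\lesssim\|\nabla f\|,\qquad\|f\|_\infty\lesssim\|f\|_6+\|\nabla f\|_6.
\]
With H\"older's inequality, the first gives $\|f\|_3\lesssim\|f\|^{1/2}\|\nabla f\|^{1/2}$ and $\|f\|_4\lesssim\|f\|^{1/4}\|\nabla f\|^{3/4}$.

\begin{lem}
If $U\in L^6$ and $h:=\|\nabla U\|_{H^1}<\infty$, then
\begin{equation}\label{prod}
\|U\|_\infty+\|\nabla U\|_3\lesssim h,\qquad\|U\otimes\nabla U\|\lesssim h\|\nabla U\|,\qquad\|U\otimes\nabla U\|_{H^1}\lesssim h^2.
\end{equation}
\end{lem}

\begin{proof}
The inequalities above bound $\|U\|_\infty$, $\|\nabla U\|_3$ and $\|\nabla U\|_4$ by $Ch$. It remains to note that $\|\nabla(U\otimes\nabla U)\|\lesssim\|\nabla U\|_4^2+\|U\|_\infty\|\nabla^2U\|$.
\end{proof}

\begin{lem}\label{picard}
Let $U_0\in H_n$. Let $\rho_0$ be smooth, with bounded derivatives of all orders and values in $[\rho_*,\rho^*]$. Then \eqref{app} has a solution with these data such that $U\in C^2([0,\infty);H_n)$, $\rho\in C^1([0,\infty);L^\infty)$, $\rho(t)$ is smooth with bounded derivatives, and $\rho_*\le\rho\le\rho^*$.
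\end{lem}

\begin{proof}
On $H_n$, the $L^2$ norm controls every $H^m$ and $W^{m,\infty}$ norm. The operator $\Pi_nM_\rho$ is symmetric on $H_n$ and bounded below by $\min(\rho_*,1)$. So the second equation of \eqref{app} reads
\[
U_t=G(\rho,U):=(\Pi_nM_\rho)^{-1}\big(A\Delta U-\Pi_nN_{\rho,U}U\big).
\]
The map $G$ is smooth, bounded and Lipschitz on each set $\{\rho_*\le\rho\le\rho^*,\ \|U\|\le R\}$ in $L^\infty\times H_n$.

Let $R=\|U_0\|+1$ and $T\le1$. For $U$ in the closed ball of radius $R$ in $C([0,T];H_n)$, solve the transport equation by characteristics and call the result $\rho[U]$. It has values in $[\rho_*,\rho^*]$ and bounded spatial derivatives, with $\|\nabla\rho[U](t)\|_\infty\le e^{C_nRt}\|\nabla\rho_0\|_\infty$. The difference $\rho[\wt U]-\rho[U]$ is transported by $\wt u$ with source $(u-\wt u)\cdot\nabla\rho[U]$. Hence $U\mapsto\rho[U]$ is Lipschitz from this ball to $C([0,T];L^\infty)$, uniformly in $T\le1$. It follows that
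\[
U\mapsto U_0+\int_0^tG(\rho[U],U)\dd s
\]
is a contraction of the ball if $T$ is small in terms of $n$, $R$ and $\|\nabla\rho_0\|_\infty$. For the fixed point, $U$ is $C^1$ in time, and $\rho_t=-u\cdot\nabla\rho$ is continuous in time with values in $L^\infty$. So $U_t=G(\rho,U)$ is $C^1$.

Finally, \eqref{id} with $V=U$ shows that $\la M_\rho U,U\ra$ is nonincreasing. Thus $\|U\|$ and $\|\nabla\rho\|_\infty$ stay bounded on bounded time intervals, and the solution is global.
\end{proof}

\end{document}
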